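\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bC{\mathbf{C}}
\newcommand\bF{\mathbf{F}}
\newcommand\bP{\mathbf{P}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\fh{\mathfrak{h}}
\newcommand\ext{\mathrm{Ext}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\spec{\mathrm{Spec}}
\newcommand\pf{\noindent{\em Proof.\/} }
\newcommand\qed{\hfill QED\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}
\begin{center}
An ADE classification of fibred flopping contractions of fourfolds
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
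{\bf Abstract.} Crepant contractions of a surface in a smooth fourfold to an
isolated singular point are studied in the case where the surface is fibred
over a curve, all fibres having the same number of components. The surfaces
which occur are determined completely. They are unions of Hirzebruch surfaces
indexed by the simply laced Dynkin diagrams, with one additional series in
type $A$. Outside of that series the formal neighborhoods are determined as
well.

\section{Introduction.}

Let $X$ be a smooth complex fourfold, and let $f:X\to Y$ be a projective
birational morphism onto a normal space which contracts a surface $F$ to a
point and is an isomorphism elsewhere. If $-K_X$ is $f$-ample, Kawamata proved
that $F$ is a plane with normal bundle $\cO(-1)^2$ \cite{kaw}. If $X$ is
symplectic, Wierzba and Wi\'sniewski proved that $f$ is locally the
contraction of the zero section of $T^*\bP^2$ \cite{ww}. When $K_X$ is only
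assumed to be trivial, we call $f$ an {\em isolated flopping contraction\/}.

The corresponding contractions of threefolds are described by the work of
Reid, Pinkham, and Katz and Morrison \cite{reid,pin83,km}. In dimension four
there are general results on the fibres \cite{aw} and some familiar examples,
such as $\bP^2$ with normal bundle $\cO(-1)\oplus\cO(-2)$ and
$\bP^1\times\bP^1$ with normal bundle $\cO(-1,-1)^2$, but the classification
problem is open.

Here we treat the case in which $F$ is {\em fibred\/}. By this we mean that
$F$ has a morphism onto a smooth curve whose fibres are connected curves, all
with the same number of irreducible components. Nothing is assumed about the
singularities of $F$, its normal bundle, or the multiplicities of the
scheme-theoretic fibre of $f$. In contrast with the two theorems above, the
answer is an infinite list, governed by the ADE diagrams. The threefold flops
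transverse to the fibration are very restricted: neither Reid's pagodas of
width greater than one nor curves of length greater than one can occur in
them.

The proof rests on the thickenings $D$ of contractible curves with
$H^0(\cO_D)=\bC$, studied by Bryan, Katz and Leung \cite{bkl} and by Katz
\cite{katz}. Their multiplicities in the Hilbert scheme are the genus~0
Gopakumar-Vafa invariants. Because $Y$ has an isolated singularity these
multiplicities cannot jump along the base curve, and a degree computation then
forces them to be 1.

Two things are not done. Surfaces which are not fibred, for instance those
with a component $\bP^2$, are not considered. And for one of the series in our
list we prove existence without describing all of the formal neighborhoods.

Section~\ref{sec:models} introduces the surfaces and shows that each of them
occurs (Proposition~\ref{exist}). Section~\ref{sec:rigid} contains the
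rigidity statement (Proposition~\ref{rigid}). In Section~\ref{sec:class} we
prove that the list is complete (Proposition~\ref{main}) and determine the
formal neighborhoods (Proposition~\ref{formal}). Two computations are deferred
to an appendix.

\medskip
Throughout, $Y$ is a small Stein neighborhood of the singular point and is
shrunk freely, $F$ has its reduced structure, and the Douady space is called
the Hilbert scheme. The vanishing and base point free theorems are used in the
analytic form of \cite{nak}.

\section{Construction of the models.}
\label{sec:models}

We first recall simultaneous resolution \cite{artin,slodowy,pin83}. Let
$\Gamma$ be an ADE diagram with $n$ vertices, Cartan subalgebra $\fh$, Weyl
group $W$ and Coxeter number $\kappa$. Fix a vertex $o$. In types $D$ and $E$
it is the trivalent vertex, and in type $A$ it is the $p$-th vertex for any
$1\le p\le n$. The equation $P(x,y,z)$ of the rational double point is
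homogeneous of degree $\kappa$ for the following weights $(w_1,w_2,w_3)$,
whose sum is $\kappa+1$.
\[
\begin{array}{|c|c|c|c|c|}\hline
A_n&D_n&E_6&E_7&E_8\\ \hline
(p,n+1-p,1)&(2,n-2,n-1)&(3,4,6)&(4,6,9)&(6,10,15)\\ \hline
\end{array}
\]
The semiuniversal deformation, pulled back from $\fh/W$ to $\fh$, is
\[
\cY=\Big\{P+\sum_j\varphi_j(h)e_j(x,y,z)=0\Big\}\subset\bC^3\times\fh,
\]
where the $e_j$ are a monomial basis of the Jacobian ring of $P$ and the
$\varphi_j$ are basic invariants of degrees $d_j$. Its fibre over $h$ is
smooth exactly when $h$ is regular. There is a projective simultaneous
resolution $\cX\to\cY$. We write $q:\cX\to\fh$ for the projection, and $C_i$
for the exceptional curves in $q^{-1}(0)$. We need the following facts.

\begin{description}
\item{(a)} Every deformation of the minimal resolution is, near the
exceptional curves, a pullback of $q$. The simultaneous resolutions of the
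family induced by a map to $\fh/W$ correspond bijectively to the liftings of
that map to $\fh$.
\item{(b)} For a positive root $\alpha=\sum a_i\alpha_i$, the divisor
$D_\alpha=\sum a_iC_i$ extends to a flat family over the hyperplane
$\alpha=0$ (see also \cite{bkl}).
\item{(c)} Give $\fh$ weight 1. The action of $\bC^*$ lifts to $\cX$, and the
nowhere vanishing relative 2-form $\omega$ has weight
$w_1+w_2+w_3-\kappa=1$.
\end{description}
The curve $C_o$ is fixed pointwise. In types $D$ and $E$ it has three fixed
points, and in type $A$ it has the invariant coordinate $x/z^p$. By (c), all
weights on its normal bundle in $\cX$ are equal to 1.

\begin{defn}
Let $d(i)$ be the distance in $\Gamma$ from $i$ to $o$. The surface
$F(\Gamma,o)$ is the union over $\bP^1$ of the Hirzebruch surfaces
$S_i=\bF_{d(i)}$, where for $i\ne o$ the negative section of $S_i$ is glued to
a section of square $d(i)-1$ on the next surface in the direction of $o$.

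For $n\ge2$, the surface $F(A_n,*)$ is the chain with $S_1=\bP^1\times\bP^1$
and $S_i=\bF_{i+1}$ for $2\le i\le n$, where the negative section of $S_i$ is
glued to a section of square $i$ on $S_{i-1}$. In particular $S_2$ is attached
along the diagonal of $S_1$.

In both cases the sections used on any one surface are disjoint.
\end{defn}

\begin{prop}
\label{exist}
Each of the surfaces $F(\Gamma,o)$ and $F(A_n,*)$ is the exceptional locus of
an isolated flopping contraction.
\end{prop}

\pf Let $h:(\bC^2,0)\to\fh$ be a germ with $h(0)$ regular, and put
\begin{equation}
\label{model}
X_h=\left\{(s,t,\xi)\in(\bC^2-0)\times\bC\times\cX\mid
q(\xi)=t\,h(ts)\right\}/\,\bC^*,
\end{equation}
where $s=(s_1,s_2)$ has weight $-1$ and $t$ has weight 1. (For the analogous
twisting of $\cX$ over a curve, see \cite{sz}.) This is a smooth fourfold.
The form $ds_1\wedge ds_2\wedge dt\wedge\omega$ has weight 0, so $K_{X_h}$ is
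trivial.

Replacing $\cX$ by $\cY$ gives a hypersurface $Z_h$ in the total space
$\mathbf V$ of $\cO(-1)\oplus\bigoplus_i\cO(-w_i)$ over $\bP^1$. Since
$t\,h(ts)$ is regular for $t\ne0$, the map $X_h\to Z_h$ is an isomorphism away
from the zero section. The zero section of $\mathbf V$ can be contracted to a
point, and we obtain an isolated flopping contraction. Its exceptional locus
is the bundle over $\bP^1$ with fibre $\bigcup C_i$ associated with the
$\bC^*$-action. As $\omega$ has weight 1, the tangent weights on $C_i$ are
$\pm d(i)$, so this bundle is $F(\Gamma,o)$.

The contraction of $F(A_n,*)$ is constructed in the Appendix. \qed

If $h$ is only a formal power series, (\ref{model}) still defines a formal
neighborhood of $F(\Gamma,o)$.

\section{Curves in the fibres.}
\label{sec:rigid}

In this section $f$ is an isolated flopping contraction, and $\rho:F\to B$ is
a morphism onto a smooth curve whose fibres are connected curves. We do not
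yet assume that the number of their components is constant.

\subsection{Simple curves.}

\begin{lem}
\label{extend}
The morphism $f$ factors through a morphism $g:X\to Z$ which contracts exactly
the fibres of $\rho$. We have $B\simeq g(F)\simeq\bP^1$, and $\rho$ extends to
a morphism $\pi:X\to B$ which factors through $g$.
\end{lem}

\pf We have $H^i(\cO_X)=0$ for $i>0$, so $\mathrm{Pic}(X)=H^2(F,\bZ)$. The
class of a fibre of $\rho$ therefore extends to a nef line bundle on $X$. It
is semiample by the base point free theorem, and defines $g$. The fibres of
$Z\to Y$ have dimension at most 1 and $H^1(\cO_Z)=0$. Hence
$H^1(\cO_{g(F)})=0$, so that $B\simeq g(F)\simeq\bP^1$, and
$\mathrm{Pic}(Z)=\bZ$. Two disjoint Cartier divisors in $Z$, each meeting
$g(F)$ in one reduced point, are then linearly equivalent. Their pencil gives
$\pi$. \qed

We write $X_b=\pi^{-1}(b)$. Note that $\omega_{X/B}=\pi^*\cO(2)$.

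Since $R^1g_*\cO_X=0$ and $R^2g_*=0$, every subscheme $D$ supported on a fibre
of $g$ has $H^1(\cO_D)=0$. So the components of a fibre are smooth rational
curves, two of them meet in at most one reduced point, and they form no loops.

Call a 1-dimensional subscheme $D$ of this kind {\em simple\/} if
$H^0(\cO_D)=\bC$. A simple curve is connected and has no embedded points.
Every function defined near $D$ is constant on it, so $D$ lies
scheme-theoretically in a fibre of any morphism which contracts it. Compare
\cite{katz}, where the sheaves $\cO_D$ are identified with the stable sheaves
of Euler characteristic 1 on a contractible curve.

Let $D\subset X_b$ be simple, with ideal $I$ in $X_b$, and suppose that $\pi$
is smooth along $D$. From $H^0(\cO_D)=\bC$ and $H^1(\cO_D)=0$ we get, on
$X_b$,
\[
\Hom(I,\cO_D)=\ext^1(\cO_D,\cO_D),\qquad
\ext^1(I,\cO_D)=\ext^2(\cO_D,\cO_D).
\]
These are the tangent and obstruction spaces of the relative Hilbert scheme of
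$X/B$. By Serre duality they have the same dimension, which we call
$\tau(D)$.

\begin{lem}
\label{largest}
Let $C$ be a connected union of components of a fibre of $g$, along which
$\pi$ is smooth. There is a largest simple curve $D(C)$ supported on $C$. Its
ideal is generated by functions defined on a neighborhood of $C$, and
$\tau(D(C))\le1$.
\end{lem}

\pf Over a small neighborhood of $g(C)$, choose an effective divisor which
misses $C$ and is transverse to each of the other components of the fibre. It
is semiample and defines a contraction $g_C$ of $C$. Let $D=D(C)$ be the
scheme-theoretic fibre of $g_C$. Its ideal is a quotient of some $\cO_X^N$,
so it has vanishing $R^1g_{C*}$. It follows that $H^0(\cO_D)=\bC$. By the
remark above, $D$ contains every simple curve supported on $C$.

Let $\phi:I\to\cO_D$ be nonzero. It sends the global generators of $I$ to
constants, so it is surjective. We claim that $D$ is then a local complete
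intersection; this is in the spirit of \cite{vas}. At a point of $D$ with
maximal ideal $\mathfrak m$, choose minimal generators $f_1,\ldots,f_k$ of $I$
with $\phi(f_1)=1$ and $\phi(f_j)=0$ for $j>1$. In every relation among them
the coefficient of $f_1$ lies in $I$. As $D$ is Cohen-Macaulay of codimension
2 in $X_b$, the Hilbert-Burch theorem expresses $f_2$, up to a unit, as a
minor of size $k-1$ of the relation matrix which involves the row of $f_1$.
Thus $f_2\in\mathfrak m^{k-2}I$, and so $k=2$.

If there were two independent maps $\phi$, they would give a surjection
$I/I^2\to\cO_D^2$, which would be an isomorphism. Then $\omega_D\simeq\cO_D$
by adjunction, contradicting $H^1(\cO_D)=0$. \qed

For irreducible $C$, the deformations of these thickenings are studied in
more detail in \cite{dw}.

\subsection{Rigidity.}

\begin{lem}
\label{obstruction}
Let $H$ be an open subspace of an absolute or relative Hilbert scheme whose
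reduction is a smooth curve $\Sigma$. Suppose that $H$ is locally
$\Sigma\times\spec\,\bC[x]/(x^r)$ with $r\ge2$, and that the obstruction
spaces form a line bundle $\mathrm{Ob}$ on $\Sigma$, compatibly with base
change. If $A$ is the normal bundle of $\Sigma$ in $H$, then
$A^{\otimes r}\simeq\mathrm{Ob}$.
\end{lem}

\pf Locally on $\Sigma$, the obstruction to extending the universal family
over $\Sigma\times\spec\,\bC[x]/(x^{r+1})$ is a section of
$\mathrm{Ob}\otimes(x^r)/(x^{r+1})$. A change of coordinates on $H$ lifts to
this thickening and acts on $(x^r)/(x^{r+1})$ as it does on $A^{-r}$. By
naturality of obstructions, we obtain a global section of
$\mathrm{Ob}\otimes A^{-r}$. If it vanished at a point, the slice
$\spec\,\bC[x]/(x^r)\to H$ through that point would extend to
$\spec\,\bC[x]/(x^{r+1})$. This is impossible since $x^r=0$ on $H$. \qed

Say that a component $S_i$ of $F$ is {\em ruled\/} if $S_i\to B$ is a
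$\bP^1$-bundle none of whose fibres $C_i(b)$ lies in another component of $F$.
Then $\pi$ is smooth along $S_i$.

Let $D$ be a simple curve with cycle $\sum\beta_iC_i(b)$, where the $S_i$ are
ruled. Every compact curve in $X$ lies in $F$, and the remaining components of
$F$ meet $D$ in finitely many points. So every small deformation of $D$ is a
simple curve with cycle $\sum\beta_iC_i(b')$ for some $b'$.

Suppose in addition that $\tau(D)\le1$ and that $D$ is the only simple curve
with its cycle. Near $D$, the relative Hilbert scheme is cut out of
$B\times\bC^{\tau(D)}$ by at most $\tau(D)$ equations
\cite[Section~2.2]{hl}, and $D$ is isolated in its fibre. Hence
\begin{equation}
\label{flat}
\hbox{the relative Hilbert scheme is finite and flat over $B$ at $D$.}
\end{equation}

\begin{prop}
\label{rigid}
Let the $S_i$ be ruled components and let the $\beta_i$ be positive integers.
Suppose that for every $b\in B$ there is exactly one simple curve $D_b$ with
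cycle $\sum\beta_iC_i(b)$, and that $\tau(D_b)\le1$. Then $\tau(D_b)=0$ for
all $b$, and
\[
\Big(\sum\beta_iS_i\Big)^2=2.
\]
\end{prop}

\pf The $D_b$ form an open subspace $H$ of the relative Hilbert scheme, which
maps bijectively to $B$. By (\ref{flat}) and the Weierstrass preparation
theorem, $H$ is locally defined by $(x-c(b))^r=0$, and $r$ is constant. In
particular the $D_b$ are the fibres of a surface $\cD\subset X$ which is flat
over $B$, and $\tau(D_b)$ is 0 or 1 according as $r=1$ or $r\ge2$.

The relative Ext sheaves $\cE^i=\mathcal{E}xt^i_\pi(\cO_\cD,\cO_\cD)$ are
therefore locally free and commute with base change. We have $\cE^0=\cO$, and
Serre duality gives $\cE^{3-i}\simeq(\cE^i)^*\otimes\cO(-2)$. If $r\ge2$,
Lemma~\ref{obstruction} gives $(\cE^1)^{\otimes r}\simeq\cE^2$, that is,
\[
(r+1)\deg\cE^1=-2,
\]
which is absurd. So $r=1$ and $\cE^1=\cE^2=0$. By Riemann-Roch for sheaves
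with compact support,
\[
[\cD]^2=\chi(\cO_\cD,\cO_\cD)=\chi(\cO_B)-\chi(\cO_B(-2))=2.
\]
\qed

\begin{cor}
\label{theta}
Let $J$ be a set of ruled components such that $C_J(b)=\bigcup_{i\in J}C_i(b)$
is connected for some $b$. Then it is connected for all $b$, the
multiplicities $\theta_i$ of $D(C_J(b))$ do not depend on $b$, and
$(\sum\theta_iS_i)^2=2$. In particular, a ruled component has $S_i^2=2$, and
$C_i(b)$ has normal bundle $\cO(-1)^2$ in $X_b$.
\end{cor}

\pf Connectedness of $C_J(b)$ is a closed condition on $b$. Where it holds,
$D(C_J(b))$ is the only simple curve with its cycle, because it is the largest
one and has no embedded points. By Lemma~\ref{largest} and (\ref{flat}), it
deforms to a simple curve over every nearby $b'$. So $C_J(b')$ is connected
and $\theta_i(b')\ge\theta_i(b)$. On the other hand the $D(C_J(b'))$ are fibres
of the single morphism $g_{C_J(b)}$, so $\theta_i(b')\le\theta_i(b)$ by
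semicontinuity. Now Proposition~\ref{rigid} applies.

For $J=\{i\}$ we get $\theta_i^2S_i^2=2$, so $\theta_i=1$. Then
$\tau(C_i(b))=0$, so the normal bundle has degree $-2$ and no sections. \qed

\section{Fibred contractions.}
\label{sec:class}

We now classify the fibred exceptional surfaces, and then their
neighborhoods.

\subsection{The exceptional surface.}

\begin{prop}
\label{main}
Let $f:X\to Y$ be an isolated flopping contraction whose exceptional surface
$F$ is fibred over $B$. Then $B\simeq\bP^1$, and there is an ADE diagram
$\Gamma$ such that:
\begin{description}
\item{i.} For every $b\in B$, the threefold $X_b$ is, near its exceptional
curves, the pullback of $\cX$ by an arc $\eta:(\bC,0)\to(\fh,0)$ with
$\eta'(0)$ regular.
\item{ii.} The intersection matrix of the components of $F$ is the Cartan
matrix of $\Gamma$.
\item{iii.} $F$ is isomorphic to $F(\Gamma,o)$, or else $\Gamma=A_n$ and $F$ is
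isomorphic to $F(A_n,*)$.
\end{description}
\end{prop}

\pf We first show that all components of $F$ are ruled. A smooth rational
curve in $X$ has $\chi(N)=1$, so it moves in a family of positive dimension,
necessarily inside $F$. Thus each component of the fibre over $b$ deforms to
at least one component of each nearby fibre. Since the number of components is
constant, it deforms to exactly one, and all components arise in this way. The
reduced subspace of the Hilbert scheme parametrizing components of fibres is
therefore a finite \'etale cover of $B=\bP^1$. It is trivial, and its sheets
give ruled components $S_1,\ldots,S_n$ with union $F$.

\smallskip
Next we compute their intersections. By Corollary~\ref{theta}, two of them are
either disjoint or meet in every fibre. In the second case $S_i\cap S_j$ is a
reduced section $\sigma$. Let $e_i$ and $e_j$ be its squares on the two
surfaces. The normal bundle of the nodal curve $D=C_i(b)\cup C_j(b)$ in $X_b$
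restricts to $\cO\oplus\cO(-1)$ on each component. A section of it is
determined by its value at the node, which lies in a fixed line. So
$\tau(D)\le1$, and Proposition~\ref{rigid} gives $(S_i+S_j)^2=2$, that is,
$S_i\cdot S_j=-1$. This number is also the degree $-2-e_i-e_j$ of the excess
bundle $T_X|_\sigma/(T_{S_i}+T_{S_j})$. Hence
\begin{equation}
\label{minusone}
e_i+e_j=-1.
\end{equation}
If three components of one fibre passed through a point, then they would meet
pairwise in every fibre, and would be concurrent because there are no loops.
The three surfaces would share a section, and the three equations
(\ref{minusone}) would have no solution in integers. So the fibres are nodal,
their dual graph is a tree $\Gamma$ independent of $b$, and $(S_i\cdot S_j)$
is the Cartan matrix of that tree.

\smallskip
Fix $b$ and let $C$ be the whole reduced fibre. We claim that some function
$t$ on $X_b$ vanishes on $C$ and has smooth zero locus.

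Suppose that $\Gamma$ is a chain. By Corollary~\ref{theta} the cycle of $D(C)$
is a root of $A_n$, so $D(C)=C$. The ideal of the nodal curve $C$ is then
generated by global functions. A general one of these vanishes nowhere as a
section of the rank 2 conormal bundle, and has nonzero differential at the
nodes. This proves the claim for a chain.

Suppose instead that $\Gamma$ has a vertex $c$ of valence at least 3. By
Reid's theorem \cite[(1.1), (1.14)]{reid}, a general function vanishing on $C$
defines a crepant partial resolution $\bar S$ of a rational double point. Let
$\Delta$ be its Dynkin diagram, and call a vertex {\em marked\/} if its curve
appears on $\bar S$. Then $c$ is the trivalent vertex of $\Delta$, and each
arm of $\Delta$ contains a marked vertex. We have to show that all vertices
are marked.

If not, let $c=a_0,a_1,\ldots,a_k$ be a shortest path to an unmarked vertex.
Let $c'$ and $c''$ be the first marked vertices on the other two arms, and put
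$J=\{c',c'',a_0,\ldots,a_{k-1}\}$. Consider the vector with coefficient 2 at
$a_0,\ldots,a_{k-1}$, and with coefficient 1 at $a_k$ and along the other two
arms as far as $c'$ and $c''$. It is a root of $\Delta$, supported on the
preimage of $C_J$ in the minimal resolution. A function vanishing on that
preimage vanishes on its fundamental cycle, which dominates every such root.
Hence $D(C_J)$ has multiplicity at least 2 at $a_{k-1}$. But by
Corollary~\ref{theta} its cycle is a root of the subgraph of $\Gamma$ on $J$.
This subgraph is $A_3$ if $k=1$, and is $D_{k+2}$ with $a_{k-1}$ as an end
vertex if $k\ge2$. In both cases a root has coefficient at most 1 at
$a_{k-1}$. This contradiction proves the claim.

\smallskip
The surface $t=0$ is thus the minimal resolution of a rational double point,
and $\Gamma$ is its Dynkin diagram. This proves (ii). By (a), $X_b$ is the
pullback of $\cX$ by an arc $\eta$. For a positive root $\alpha$ the divisor
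$D_\alpha$ has $\chi(\cO_{D_\alpha})=1$, so it is simple. Every simple curve
in $X_b$ is a divisor on $t=0$, so $D_\alpha$ is the only one with its cycle.
Its normal bundle in $X_b$ is an extension of $\cO_{D_\alpha}$ by
$\omega_{D_\alpha}$, so $\tau(D_\alpha)\le1$. All of this holds for every $b$,
and Proposition~\ref{rigid} gives $\tau(D_\alpha)=0$. By (b), it follows that
$\alpha(\eta'(0))\ne0$. This proves (i).

\smallskip
For (iii), recall that disjoint sections of a Hirzebruch surface have opposite
squares. In types $D$ and $E$ the central surface has three disjoint sections,
so these have square 0. Applying (\ref{minusone}) along each arm gives
$F=F(\Gamma,o)$.

In type $A$ we use that a smooth rational curve lying on only one $S_i$ moves
on $S_i$, and so has nonnegative square. For $n=1$ this gives
$F=\bP^1\times\bP^1$. For $n\ge2$, put $\sigma_i=S_i\cap S_{i+1}$. By
(\ref{minusone}) there is an integer $p$ such that $\sigma_i$ has square $i-p$
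on $S_i$ and square $p-i-1$ on $S_{i+1}$. If $1\le p\le n$, then
$F=F(A_n,p)$.

Otherwise, reversing the chain if necessary, we have $p\le0$. Then $\sigma_1$
has positive square on $S_1$, so $S_1$ has no negative section. Thus
$S_1=\bP^1\times\bP^1$ and $\sigma_1^2=2m$, where $m\ge1$ is the degree of
$\sigma_1$ under the second projection. This projection extends to a morphism
$F\to\bP^1$ which contracts the curves $C_i(b)$ for $i\ge2$. Its fibres are
connected curves, and $S_1$ is a ruled component for it. By
Corollary~\ref{theta}, the normal bundle of $S_1$ restricts to $\cO(-1)^2$ on
the lines of the second ruling too. It is shown in the Appendix that this
forces $m=1$. So $p=-1$ and $F=F(A_n,*)$. \qed

\subsection{The formal neighborhood.}

\begin{prop}
\label{formal}
In the situation of Proposition~\ref{main}, suppose that $F=F(\Gamma,o)$. Then
the formal completion of $X$ along $F$ is isomorphic to that of $X_h$, for
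some formal power series $h$ with $h(0)$ regular.
\end{prop}

\pf We filter functions by their order of vanishing along $S_o$, compute the
associated graded algebra, and lift its generators.

\smallskip
We begin with a single fibre. Let $t$ be any function on $X_b$ which vanishes
on $C$ and has smooth zero locus. Let $\eta$ be the resulting arc, and put
$\eta_1=\eta'(0)$, which is regular by the proof above. Let $V_\lambda$ be the
pullback of $\cX$ by $\lambda^{-1}\eta(\lambda t)$. The action of $\lambda$
identifies $V_\lambda$ with $X_b$ for $\lambda\ne0$, while $V_0$ has a
$\bC^*$-action and has ring of functions
\[
R=\bC[x,y,z,t]/(\Phi_0),\qquad \Phi_0=P+\sum_j\varphi_j(\eta_1)t^{d_j}e_j.
\]
The normal weights along $C_o$ are 1, so a nonzero element of $R$ of weight
$k$ vanishes to order exactly $k$ along $C_o\subset V_0$. Consider a power
series in $x,y,z,t$ whose part of lowest weight $k$ is nonzero in $R$. It
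vanishes along $C_o\subset X_b$ to order at least $k$, and to order exactly
$k$ by semicontinuity in $\lambda$. So $R$ is the graded ring associated with
the filtration of the functions on $X_b$ by order along $C_o$.

We also need a smoothness criterion. If $u$ is a function vanishing on $C$,
then $du$ restricts to a section $\nu$ of the conormal bundle $\cO(1)^2$ of
$C_i$. Its Wronskian
\[
\delta_i(u)=\nu\wedge d\nu\in H^0(C_i,\omega_{X_b}|_{C_i})
\]
is nonzero exactly when $\nu$ has no zero. Thus $u=0$ is smooth along $C$
exactly when all $\delta_i(u)$ are nonzero. Now $\delta_i$ is quadratic in $u$
and $dt\wedge\omega$ has weight 2. So if $u_\lambda=\lambda^{-1}\lambda^*u$ on
$V_\lambda$, the number $\delta_i(u_\lambda)/(dt\wedge\omega)$ is independent
of $\lambda$. Letting $\lambda\to0$, we see that $\delta_i(u)$ depends only on
the class of $u$ in $R_1$.

\smallskip
Now let $b$ vary. Let $\cA$ be the restriction of $\cO_Z$ to $B$, filtered by
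order along $S_o$, with graded pieces $\cG_k$. Since $R^1g_*\cO_X=0$, every
function on $X_b$ near $C$ extends to $X$. The Hilbert function of $R$ does not
depend on $b$, so the map from $\cA$ to the vector bundle
$\pi_*(\cO_X/I_{S_o}^k)$ has constant rank. Hence $\cG_k$ is a subbundle of
$\pi_*\mathrm{Sym}^kN^*$, where $N$ is the normal bundle of $S_o$, and its
fibre at $b$ is the space $R_k$ found above. We claim that
\begin{equation}
\label{split}
\cG_k\simeq\cO(k)^{\oplus\dim R_k}.
\end{equation}

We have $S_o=\bP^1\times B$ and $N=\cO(-1)\boxtimes E$, with $E$ of rank 2 and
degree $-2$. Each neighbor of $S_o$ gives a subbundle $\cO(-1)\subset E$. If
there is no neighbor, we apply Corollary~\ref{theta} to the second ruling. In
both cases $E=\cO(-1)^2$. So $\pi_*N^*$ is $\cO(1)$ tensored with the space of
bilinear forms on $\bC^2\times\bC^2$. The $j$-th neighbor of $C_o(b)$ meets it
at a point $p_j$ in a normal direction $n_j$, and neither depends on $b$.

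The forms in the fibre of $\cG_1$ vanish at each $(p_j,n_j)$. One of these
forms is nondegenerate, so the $n_j$ are distinct, as are the $p_j$. There are
at most three of these conditions, so they are independent. By the table of
weights, $\dim R_1$ is 4 minus the number of neighbors. Thus the conditions
define $\cG_1$, which proves (\ref{split}) for $k=1$.

Choose $\bar t\in H^0(\cG_1(-1))$ with all $\delta_i(\bar t)$ nonzero at one
point of $B$. Each $\delta_i$ is a quadratic map from $\cG_1$ to $\cO(2)$, so
$\delta_i(\bar t)$ is a constant. Hence for every $b$, the value of $\bar t$
is the leading form of a function with smooth zero locus, and the fibre of
$\cG_k/\bar t\,\cG_{k-1}(1)$ is the part of weight $k$ of $\bC[x,y,z]/(P)$.
This quotient maps to the corresponding quotient of
$\pi_*\mathrm{Sym}^kN^*$, which is $H^0(\bP^1,\cO(2k))\otimes\cO(k)$. By
Pinkham's formula \cite[Theorem~5.1]{pin77}, each fibre is identified with the
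sections of $\cO(2k)$ vanishing to order at least $\lceil km_j/(m_j+1)\rceil$
at $p_j$, where $m_j$ is the length of the $j$-th arm of $\Gamma$. This
subspace does not depend on $b$, and (\ref{split}) follows by induction on
$k$.

\smallskip
So $\bigoplus\cG_k=\bigoplus R_k\otimes\cO(k)$ as algebras, for one fixed ring
$R=\bC[x,y,z,t]/(\Phi_0)$. Since $H^1(\cG_k(-w))=0$ for $k>w$, a generator of
$R$ of weight $w$ lifts to a global section of the completion of $\cA(-w)$.
These lifts embed the completion of $Z$ along $B$ in that of $\mathbf V$. The
graded pieces of its ideal are again sums of copies of $\cO(k)$, so $\Phi_0$
lifts in the same way to a global equation
\[
\Phi=\Phi_0+\Phi_1+\Phi_2+\cdots,
\]
where $\Phi_k$ has degree $k$ in $s$ and weight $\kappa+k$ in $x,y,z,t$.

The monomials $t^ce_j$ span $\bC[x,y,z,t]$ modulo the derivatives of $\Phi_0$
with respect to $x,y,z$. By successive substitutions in $x,y,z$ of degrees
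$1,2,\ldots$ in $s$, we can therefore arrange that
\[
\Phi=P+\sum_jt^{d_j}\psi_j(ts)e_j,\qquad\psi_j(0)=\varphi_j(\eta_1).
\]
As $\eta_1$ is regular, $\fh\to\fh/W$ is \'etale there, and
$\psi_j=\varphi_j(h)$ for a formal series $h$ with $h(0)=\eta_1$. Thus $Z$ and
$Z_h$ have isomorphic completions.

Finally, $(\pi,t)$ is a smooth map from the completion of $X$ to that of the
total space of $\cO(-1)$, so it gives a simultaneous resolution. By (a) this
comes locally from a lifting to $\fh$. Such a lifting is $w(t\,h(ts))$ for a
unique $w\in W$, and $w$ is constant along $B$. So $X$ is formally isomorphic
to $X_{wh}$. \qed

\noindent{\bf Remarks.}

\smallskip\noindent (i) The local class group of $Y$ is $H^2(F,\bZ)$, which
has rank $n+1$. So there are infinitely many isolated Gorenstein fourfold
singularities with a small resolution.

\smallskip\noindent (ii) In the language of \cite{bkl,katz},
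Proposition~\ref{main}~(i) says that the genus~0 Gopakumar-Vafa invariant of
$X_b$ is 1 in the class of every positive root, and 0 in all other classes.

\medskip\noindent
{\em Question:\/} If $F$ maps onto a curve with connected 1-dimensional
fibres, must all of the fibres have the same number of components?

\section*{Appendix: The surfaces $F(A_n,*)$.}

We give the two computations postponed above.

\medskip\noindent
{\em The equality $m=1$.} We use the notation at the end of the proof of
Proposition~\ref{main}, and write $\sigma=\sigma_1$. For $x\in\sigma$, let
$\ell\subset S_1$ be the line of the second ruling through $x$, let
$C\subset S_2$ be the fibre through $x$, and put $D_x=\ell\cup C$. A small
deformation of this nodal curve is connected and lies in $F$, so it is again
of the form $D_{x'}$. The resulting map from $\sigma$ to the Hilbert scheme of
$X$ is an embedding, since $C$ moves with $x$ to first order.

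Let $N'\subset N_{D_x/X}$ be the sheaf of deformations which preserve the
node. With tangent spaces taken at $x$, there are exact sequences
\begin{gather*}
0\to N'\to N_{\ell/X}\oplus N_{C/X}\to T_X/(T_\ell+T_C)\to0,\\
0\to N'\to N_{D_x/X}\to T_\ell\otimes T_C\to0.
\end{gather*}
Both $N_{\ell/X}$ and $N_{C/X}$ are $\cO\oplus\cO(-1)^2$, and their sections
are tangent to $S_1$ and $S_2$ respectively. So $h^0(N')=1$, and $H^1(N')$ is
the fibre of the excess bundle $Q=T_X|_\sigma/(T_{S_1}+T_{S_2})$. We obtain
\[
0\to T_\sigma\to H^0(N_{D_x/X})\to T_\ell\otimes T_C\to Q\to
H^1(N_{D_x/X})\to0.
\]
On $\sigma$ we have $\deg Q=-1$ and $\deg T_\ell=2$, while
$\deg T_C=-1-2m$ by (\ref{minusone}).

The Hilbert scheme is thus locally either a smooth curve or a plane curve,
with reduction $\sigma$. So it is a multiple of $\sigma$, of constant
multiplicity $r$. If $r=1$, the middle map above is an isomorphism. If
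$r\ge2$, it is zero, and Lemma~\ref{obstruction} applies. In both cases
$(T_\ell\otimes T_C)^{\otimes r}\simeq Q$, so that $r(1-2m)=-1$. Hence $m=1$.

\medskip\noindent
{\em Existence.} Let $n\ge2$, and let $h_0,\ldots,h_n$ be distinct numbers. On
the total space of $\cO^2\oplus\cO(-1)$ over $B=\bP^1$, take fibre coordinates
$a_1,a_2,t$ and put $u=s_1a_2-s_2a_1$. For $j=1,2$ consider the rational
function
\[
v_j=\frac{s_j}{u}\prod_{i=0}^n(a_j-h_its_j).
\]
Let $Z$ be obtained by adjoining $v_j$ over the open set $s_j\ne0$. Where
$s=(1,b)$, it is the product of the $b$-line with
\[
uv_1=\prod_{i=0}^n(a_1-h_it).
\]
The two charts glue, because $v_2-b^{n+2}v_1$ is a form of degree $n$ in
$u,a_1,t$ with coefficients in $\bC[b]$. The singular locus of $Z$ is a copy
of $B$, and $K_Z$ is trivialized by
\[
u^{-1}(s_1ds_2-s_2ds_1)\wedge da_1\wedge da_2\wedge dt.
\]

We check that $B$ is the only compact curve in $Z$. Such a curve dominates
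$\bP^1$, so on it $t=0$ and $a=(a_1,a_2)$ is constant. It contains a point
where $u=0$, and there the equation of $Z$ gives $a=0$. Then $v_1,v_2$ define
a section of the pullback of $\cO(-n-2)$, so they vanish too. The functions
$a_j,ts_j,v_j$ are regular on $Z$ and have common zero locus $B$. They
therefore define a map which is proper near $B$, and its Stein factorization
contracts $B$ and nothing else.

Blowing up the Weil divisors $a=h_its$ in succession gives a projective small
resolution $X\to Z$, which on each chart is the usual resolution by a chain of
$n$ curves. We obtain an isolated flopping contraction with fibred exceptional
surface. The first divisor is cut out by the two global functions
$a_j-h_0ts_j$, so $S_1=B\times\bP^1$. The singularities which remain after
this blowup lie along the diagonal of $S_1$, where $a-h_0ts$ is proportional
to $s$. So $\sigma_1$ is the diagonal, and $F=F(A_n,*)$ by (\ref{minusone}).

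\begin{thebibliography}{99}
\bibitem{aw} M.~Andreatta and J.~Wi\'sniewski, On contractions of smooth
varieties, J.\ Algebraic Geom.\ 7 (1998); arXiv:alg-geom/9605013.
\bibitem{artin} M.~Artin, Algebraic construction of Brieskorn's resolutions,
J.\ Algebra 29 (1974).
\bibitem{bkl} J.~Bryan, S.~Katz and N.~C.~Leung, Multiple covers and the
integrality conjecture for rational curves in Calabi-Yau threefolds,
J.\ Algebraic Geom.\ 10 (2001).
\bibitem{dw} W.~Donovan and M.~Wemyss, Stringy K\"ahler moduli, mutation and
monodromy, arXiv:1907.10891.
\bibitem{hl} D.~Huybrechts and M.~Lehn, {\em The geometry of moduli spaces of
sheaves\/}, 2nd ed., Cambridge Univ.\ Press, 2010.
\bibitem{katz} S.~Katz, Genus zero Gopakumar-Vafa invariants of contractible
curves, J.\ Differential Geom.\ 79 (2008).
\bibitem{km} S.~Katz and D.~Morrison, Gorenstein threefold singularities with
small resolutions via invariant theory for Weyl groups, J.\ Algebraic Geom.\ 1
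(1992).
\bibitem{kaw} Y.~Kawamata, Small contractions of four dimensional algebraic
manifolds, Math.\ Ann.\ 284 (1989).
\bibitem{nak} N.~Nakayama, The lower semi-continuity of the plurigenera of
complex varieties, Adv.\ Stud.\ Pure Math.\ 10 (1987).
\bibitem{pin77} H.~Pinkham, Normal surface singularities with $\bC^*$ action,
Math.\ Ann.\ 227 (1977).
\bibitem{pin83} H.~Pinkham, Factorization of birational maps in dimension 3,
Proc.\ Sympos.\ Pure Math.\ 40, Part 2 (1983).
\bibitem{reid} M.~Reid, Minimal models of canonical 3-folds, Adv.\ Stud.\ Pure
Math.\ 1 (1983).
\bibitem{slodowy} P.~Slodowy, {\em Simple singularities and simple algebraic
groups\/}, Lecture Notes in Math.\ 815, Springer, 1980.
\bibitem{sz} B.~Szendr\H{o}i, Artin group actions on derived categories of
threefolds, J.\ Reine Angew.\ Math.\ 572 (2004).
\bibitem{vas} W.~Vasconcelos, Ideals generated by $R$-sequences, J.\ Algebra 6
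(1967).
\bibitem{ww} J.~Wierzba and J.~Wi\'sniewski, Small contractions of symplectic
4-folds, Duke Math.\ J.\ 120 (2003); arXiv:math/0201028.
\end{thebibliography}

\end{document}
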